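\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gldim}{gl.dim.}
\DeclareMathOperator{\Kdim}{K.dim.}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\h}[1]{\widehat{#1}}

\begin{document}
\title[Nonarchimedean quantum tori]{The global dimension of nonarchimedean quantum tori}
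\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Banach algebra of a polytopal domain in a quantum torus over a complete nonarchimedean field is Auslander regular, and that its global and Krull dimensions both equal the largest rank of a group of commuting monomials. We obtain a sharp Bernstein inequality, and we prove that coadmissible modules over the analytic quantum torus have polyhedral, coisotropic supports.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Our results fit under one motto: ``Nonarchimedean completion creates no small modules''. Let us make this precise for quantum tori.

Fix a field $K$ which is complete for a non-trivial nonarchimedean absolute value. Write $v=-\log|\cdot|$, and let $R$ be the valuation ring and $k$ the residue field. The characteristics of $K$ and $k$ are arbitrary, and $v$ need not be discrete.

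Let $L=\Z^n$ with $n\geq 1$, and let $q: L\times L\to R^\times$ be an alternating bicharacter. The \emph{quantum torus} $K_q[L]$ is generated by $x_1^{\pm1},\dots,x_n^{\pm1}$ with relations $x_ix_j=q_{ij}x_jx_i$, where $q_{ij}=q(e_i,e_j)$. The monomials $x^a=x_1^{a_1}\cdots x_n^{a_n}$ form a basis and satisfy $x^ax^b=q(a,b)x^bx^a$. Put
\begin{equation*}
\iota(q)=\max\{\rk B:\ B\subseteq L \text{ a subgroup with } q(B,B)=1\}.
\end{equation*}
McConnell--Pettit \cite{MP} studied the global and Krull dimensions of $K_q[L]$, and Brookes \cite{Brookes} proved that both are equal to $\iota(q)$.

We identify $\R^n$ with $\mathrm{Hom}(L,\R)$. A \emph{rational polytope} is a non-empty compact set $P\subseteq\R^n$ defined by finitely many inequalities $u(a)+v(\lambda)\geq0$ with $a\in L$, $\lambda\in K^\times$. It determines a Banach algebra
\begin{equation*}
A_P=\left\{\sum_{a\in L}f_ax^a:\ f_a\in K,\ v(f_a)+u(a)\to\infty\ \text{ for all } u\in P\right\}.
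\end{equation*}
For example, $A_{\{0\}}$ is the completion of $K_q[L]$ for the Gauss norm. Algebras of this kind are local models for the non-commutative rigid spaces of Soibelman--Vologodsky \cite{SV} and Soibelman \cite{Soibelman}, such as the quantum K3 surface, and Noetherianity of the quantum affinoid torus is recorded in \cite[section 5]{Soibelman}.

The algebras $A_P$ are the $q$-difference counterparts of Banach completions of rings of differential operators. There, Bernstein's inequality and the exact global dimension of Tate--Weyl algebras are found in Ardakov--Wadsley \cite[section 7]{AW} and, for dense valuations, in Bode \cite{BodeAlmost}. Auslander regularity locally on any smooth rigid variety is proved in \cite{BodeReg}. For quantum tori, the global dimension is known in the algebraic case, as above, and in the smooth and complex analytic cases, where Pirkovskii \cite{Pirkovskii} found that it is always $n$ (in the sense of Fr\'echet modules). As far as we know, the nonarchimedean case has not been determined. We settle it here.

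\begin{thm}
\label{MainThm}
For every rational polytope $P$, the algebra $A_P$ is Auslander regular, and
\begin{equation*}
\gldim A_P=\Kdim A_P=\iota(q).
\end{equation*}
\end{thm}

Reducing modulo the maximal ideal of $R$ and applying Brookes's theorem can only give the bound $\iota(\ov q)$, which is $n$ whenever $q$ is close to $1$. Gabber's theorem \cite{Gabber} requires residue characteristic zero, and it sees only the leading term of $q-1$. The gap can be as large as possible: if $K=\Q_p$ and the $q_{ij}\in1+p\Z_p$, $i<j$, are multiplicatively independent, then $A_{\{0\}}$ is hereditary by Theorem \ref{MainThm}, while its reduction is a commutative Laurent polynomial ring in $n$ variables. Some rationality assumption on $P$ is necessary, since for $n=1$ and $u\notin\Q\cdot v(K^\times)$ the algebra $A_{\{u\}}$ is a field.

For a non-zero finitely generated $A_P$-module $E$, let $j(E)$ be its grade and let $d(E)=n-j(E)$. We will see that $d(E)$ is the Gelfand--Kirillov dimension of a reduction of $E$.

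\begin{cor}[Bernstein's inequality]
\label{IntroBernstein}
Every non-zero finitely generated $A_P$-module $E$ satisfies $d(E)\geq n-\iota(q)$. The bound is attained, and the modules attaining it have finite length.
\end{cor}

This is the meaning of the motto: $n-\iota(q)$ is also the least dimension of a module over $K_q[L]$, so passing to power series does not lower it.

Our method also describes supports. Let $\Omega\subseteq\R^n$ be non-empty, open and convex, and let $A_\Omega=\varprojlim_{P\subseteq\Omega}A_P$. This is a Fr\'echet--Stein algebra in the sense of \cite{ST}; for $\Omega=\R^n$ it is the ring of functions on the whole analytic quantum torus. Write $A_u=A_{\{u\}}$ for any $u\in\R^n$. The \emph{tropical support} of a module $E$ is the set $\Trop E$ of all $u$ with $A_u\otimes E\neq0$.

\begin{thm}[{see subsection \ref{coadsection}}]
\label{IntroTrop}
Let $E$ be a non-zero coadmissible $A_\Omega$-module.
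\begin{enumerate}[(i)]
\item $\Ext^i_{A_\Omega}(E,A_\Omega)=0$ for all $i>\iota(q)$.
\item $\Trop E$ is a locally finite union of polytopes with rational slopes in $\Omega$, and it has dimension $n-j(E)$.
\item If $\Trop E$ agrees near a point $u$ with an affine subspace $u+W$, then the values of $q$ on $W^\perp\cap L$ are roots of unity.
\end{enumerate}
\end{thm}

For $q=1$, part (ii) is the theorem of Bieri--Groves \cite{BieriGroves} in its analytic form \cite{Gubler}. For algebraic modules over a trivially valued field, (ii) and (iii) are due to Brookes--Groves \cite{BG1,BG2} and Wadsley \cite{Wadsley}, and we use their version of (ii) in the proof. Suppose that $q=\mathsf q^{\varphi}$, where $\mathsf q\in R^\times$ is not a root of unity and $\varphi$ is a non-degenerate alternating form on $L$. Then $\iota(q)=n/2$, part (iii) says that supports are coisotropic, and modules of dimension $n/2$ are supported on piecewise linear Lagrangians.

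The proof of Theorem \ref{MainThm} has two parts. For regularity, we treat quantum polydiscs by a division algorithm and then embed $A_P$ in a polydisc. Descent from a polydisc through a tubular neighbourhood is the technique applied to differential operators in \cite{BodeReg}; in our case a formal neighbourhood is enough.

The main work is the lower bound on $d(E)$. After localising and reducing modulo a small element of $R$, we are given a flat deformation, over an Artinian ring $S$, of a module $X_0$ over a quantum torus in the residue characteristic. As in the work of Brookes--Groves, we look for a large subgroup $B\subseteq L$ acting on something of finite rank $r$, so that determinants force $q(B,B)^r=1$. They use an associated graded module, which would destroy flatness over $S$. We use a slope decomposition over a Novikov ring instead, and a non-commutative determinant defined by an Euler product. Both $B$ and $r$ depend only on $X_0$, so we can pass to the limit over $S$.

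\subsection*{Structure of the paper}
Section 2 develops dimension theory on quantum polydiscs over an arbitrary $K$.

Section 3 proves that $A_P$ is Auslander regular and studies restriction to smaller polytopes.

Section 4 contains the theorem on flat deformations and the proofs of Theorem \ref{MainThm} and Corollary \ref{IntroBernstein}.

Section 5 applies these results to tropical supports. The determinant used in section 4 is constructed in the appendix.

\subsection*{Notational conventions}
The maximal ideal of $R$ is $\m$. For a normed space $V$ we write $V^\circ$ for the unit ball and $\ov V=V^\circ/\m V^\circ$. Modules are left modules unless stated otherwise. Passing to the opposite algebra replaces $q$ by $q^{-1}$, so every result has a right-hand version.

For $f=\sum f_ax^a$ we put
\begin{equation*}
v_u(f)=\min_a\,(v(f_a)+u(a)),\qquad v_P(f)=\min_a\,(v(f_a)+h_P(a)),
\end{equation*}
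where $h_P(a)=\min_{u\in P}u(a)$. Then $A_u$ and $A_P$ are the completions of $K_q[L]$ for $v_u$ and $v_P$. For non-zero $f\in A_P$, the function $u\mapsto v_u(f)$ on $P$ is a minimum of finitely many affine functions. If $E$ is an $A_P$-module, we write $E_u=A_u\otimes_{A_P}E$ and $E_{P'}=A_{P'}\otimes_{A_P}E$ for $u\in P$ and $P'\subseteq P$.

\section{Auslander regularity and quantum polydiscs}
\subsection{The Auslander condition}
\begin{defn}
The \textbf{grade} $j(E)$ of a module $E$ over a ring $A$ is the least $i$ with $\Ext^i_A(E,A)\neq0$, or $\infty$ if there is none. A non-zero module is \textbf{pure} if all its non-zero submodules have the same grade.

A Noetherian ring $A$ is \textbf{Auslander--Gorenstein} if it has finite self-injective dimension and, for every finitely generated left or right module $E$, all submodules of $\Ext^i_A(E,A)$ have grade at least $i$. It is \textbf{Auslander regular} if its global dimension is finite as well.
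\end{defn}

We need two standard facts, for which we refer to \cite[sections 2 and 3]{Levasseur}.

\begin{prop}
\label{standard}
Let $A$ be a Noetherian ring and $E$ a non-zero finitely generated module.
\begin{enumerate}[(i)]
\item If $A$ is Auslander--Gorenstein and $j=j(E)$, there is a finite filtration $E=E^j\supseteq E^{j+1}\supseteq\dots\supseteq0$ such that $E^i/E^{i+1}$ embeds in $\Ext^i_A(\Ext^i_A(E,A),A)$. If $E$ is pure, then $E^{j+1}=0$.
\item (Rees) If $z$ is a central non-zero-divisor with $zE=0$, then $\Ext^{i+1}_A(E,A)\cong\Ext^i_{A/z}(E,A/z)$ for all $i$.
\end{enumerate}
\end{prop}

\subsection{Lattices}
Let $Q$ be an alternating bicharacter on $\Z^s$ with values in $R^\times$, where $s\geq 1$. Let $T=K_Q\langle y_1,\dots,y_s\rangle$ be the algebra of power series with coefficients tending to zero, where $y_iy_j=Q_{ij}y_jy_i$, with the Gauss norm.

The reduction $\ov T$ is a quantum polynomial ring over $k$. A product of monomials is a unit times a monomial, so Gr\"obner bases work as in the commutative case. A non-zero finitely generated $\ov T$-module $X$ has a Hilbert polynomial with leading term $e(X)m^{d(X)}/d(X)!$, where $e(X)$ is a positive integer and $d(X)$ is the Gelfand--Kirillov dimension. We set $d(0)=-\infty$. In a short exact sequence, the dimension of the middle term is the maximum of the outer dimensions, and $e$ is additive over the terms of that dimension. By \cite{LS}, $\ov T$ is Auslander regular of global dimension $s$, and $j(X)+d(X)=s$.

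Let $F$ be a finite free $T$-module with the Gauss norm, and fix a term order on its monomials which refines the degree. Let $N\subseteq F$ be any submodule, so that $\ov N\subseteq\ov F$. Choose $g_1,\dots,g_l\in N^\circ$ whose reductions form a Gr\"obner basis of $\ov N$. Let $\Sigma$ be the set of monomials which are not leading monomials of elements of $\ov N$, and let $F_\Sigma$ be its closed span. The next lemma is familiar for commutative Tate algebras.

\begin{lem}
\label{division}
\leavevmode
\begin{enumerate}[(i)]
\item We have $N^\circ=\sum T^\circ g_i$ and $F^\circ=N^\circ\oplus F_\Sigma^\circ$.
\item For each non-zero $\lambda\in R$ there is a constant $M$ such that, for all $m$, every polynomial in $F^\circ$ of degree $\leq m$ is congruent modulo $N^\circ+\lambda F^\circ$ to a polynomial in $F_\Sigma^\circ$ of degree $\leq m+M$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g_i'$ be the finite sum of those terms of $g_i$ whose coefficients are units. Choose a non-zero $\pi\in\m$ with $g_i-g_i'\in\pi F^\circ$ for all $i$. Ordinary division by the $g_i'$ writes a polynomial $f\in F^\circ$ of degree $\leq m$ as $\sum h_ig_i'+\rho$, with polynomials $h_i\in T^\circ$ and $\rho\in F^\circ_\Sigma$ of degree $\leq m$. Thus
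\begin{equation*}
f=\sum h_ig_i+\rho+\pi f_1,\qquad f_1=\sum h_i\,\pi^{-1}(g_i'-g_i).
\end{equation*}
Every element of $F^\circ$ is a polynomial modulo $\pi$, so iteration gives $F^\circ=\sum T^\circ g_i+F^\circ_\Sigma$. A non-zero element of $N\cap F_\Sigma$, scaled to have norm $1$, would reduce to an element of $\ov N$ with leading monomial in $\Sigma$. Hence $N\cap F_\Sigma=0$, and (i) follows.

For (ii), choose $b$ with $\pi^b\in\lambda R$. Modulo $\pi^b$, the passage from $f$ to $f_1$ raises the degree by at most a fixed constant, and only $b$ steps are needed.
\end{proof}

So $T$ is Noetherian, and every submodule of $F$ is closed and has an orthogonal complement as a Banach space. In particular, finitely generated $T$-modules are Banach spaces, and their short exact sequences split as sequences of Banach spaces.

A \textbf{lattice} in a finitely generated $T$-module $E$ is a finitely generated $T^\circ$-submodule $E^\circ$ which spans $E$. Equivalently, $E^\circ=F^\circ/N^\circ$ for some presentation $E=F/N$. The reduction $\ov E=E^\circ/\m E^\circ$ has basis $\Sigma$, so it vanishes only if $E$ does. By Lemma \ref{division}.(i), a lattice in $E$ induces lattices in each submodule and in the corresponding quotient. The three reductions form a short exact sequence, as lattices are flat over $R$.

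\begin{lem}
\label{independence}
The numbers $d(\ov E)$ and $e(\ov E)$ do not depend on the lattice.
\end{lem}
\begin{proof}
Let $E_1$, $E_2$ be lattices, with sets of monomials $\Sigma_1$, $\Sigma_2$ as above. Let $H_i(m)$ be the number of elements of $\Sigma_i$ of degree $\leq m$; this is the Hilbert function of the reduction of $E_i$. After scaling, $E_1\subseteq E_2$ and $\lambda E_2\subseteq\m E_1$ for some non-zero $\lambda\in R$.

Modulo $\lambda E_2$, the generators of $E_1$ are polynomial combinations of the generators of $E_2$. By Lemma \ref{division}.(ii), there is an $M$ such that each element of $\Sigma_1$ of degree $\leq m$ can be altered by an element of $\lambda E_2$ so as to lie in the span of the elements of $\Sigma_2$ of degree $\leq m+M$. The altered elements are still linearly independent in $E_1/\m E_1$, hence over $K$. So $H_1(m)\leq H_2(m+M)$, and we conclude by symmetry.
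\end{proof}

We denote these numbers by $d(E)$ and $e(E)$. They behave in short exact sequences as they do over $\ov T$.

\subsection{Regularity of the polydisc}
\begin{prop}
\label{polydisc}
The algebra $T$ is Auslander regular of global dimension at most $s$, and $j(E)+d(E)=s$ for every non-zero finitely generated module $E$.
\end{prop}
\begin{proof}
By Lemma \ref{division}, a lattice $E^\circ$ has a resolution $F_\bullet^\circ$ by finite free $T^\circ$-modules. By flatness over $R$, its reduction resolves $\ov E$. Let $Z^i$ and $B^i$ be the cocycles and coboundaries of $\mathrm{Hom}_T(F_\bullet,T)$. Then $\ov{Z^i}$ consists of cocycles of the reduced complex, and $\ov{B^i}$ contains its coboundaries. So $\Ext^i_T(E,T)$ has a lattice whose reduction is a subquotient of $\Ext^i_{\ov T}(\ov E,\ov T)$. It follows that
\begin{equation*}
j(E)\geq s-d(E),\qquad d(\Ext^i_T(E,T))\leq s-i.
\end{equation*}
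In particular $\Ext^i_T(E,T)=0$ for $i>s$. Applying the first inequality to submodules of $\Ext^i_T(E,T)$ shows that $T$ is Auslander--Gorenstein. The second inequality and Proposition \ref{standard}.(i) give $d(E)\leq s-j(E)$.

Let $N^\circ$ be the $s$th syzygy in $F_\bullet^\circ$. Its reduction is projective, say $\ov N\cong\ov T{}^t\ov\epsilon$ for an idempotent matrix $\ov\epsilon$. Any lift $\epsilon$ has $|\epsilon^2-\epsilon|<1$, so by completeness we can choose it to be idempotent. Lift the isomorphism to a map $(T^\circ)^t\epsilon\to N^\circ$. It is surjective by Nakayama's lemma, since $\m T^\circ$ lies in the Jacobson radical. It is injective, since an element of the kernel of norm $1$ would have non-zero reduction. Hence $N$ is projective.
\end{proof}

\section{Auslander regularity for polytopes}
\subsection{Embedding into a polydisc}
Write
\begin{equation*}
P=\{u:\ u(a_i)+v(\lambda_i)\geq0\text{ for }1\leq i\leq s\}.
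\end{equation*}
After adding redundant inequalities, we assume that $a_i=e_i$ and $a_{n+i}=-e_i$ for $1\leq i\leq n$. Let $T$ be the algebra of section 2 with $Q_{ij}=q(a_i,a_j)$. There is a continuous homomorphism
\begin{equation*}
T\to A_P,\qquad y_i\mapsto\lambda_ix^{a_i}.
\end{equation*}
For $i>n$, choose a monomial $m_i$ whose image is a multiple of $x^{-a_i}$: take $m_i=y_{i-n}$ if $i\leq 2n$, and a monomial in $y_1,\dots,y_{2n}$ otherwise. Then $y_im_i$ is central in $T$ and maps to a scalar $\kappa_i\in K^\times$. Put $z_i=y_im_i-\kappa_i$ and $I=(z_{n+1},\dots,z_s)$.

\begin{lem}
\label{embedding}
The $z_i$ form a regular sequence in $T$, and $T/I\cong A_P$.
\end{lem}
\begin{proof}
The elements $z_{n+1},\dots,z_{i-1}$ generate an ideal $J$ in the subalgebra $T_{i-1}$ of series in $y_1,\dots,y_{i-1}$. By Lemma \ref{division}, $T/JT$ consists of the series in $y_i,\dots,y_s$ with coefficients in $T_{i-1}/J$ tending to zero. As such a series, $z_i$ has constant term $-\kappa_i\in K^\times$. Looking at terms of lowest degree shows that it is a non-zero-divisor.

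The quotient of the polynomial ring $K_Q[y]$ by the $z_i$ is $K_q[L]$, because the relations make $y_1,\dots,y_n$ invertible and express the other variables as Laurent monomials in them. This gives a map $K_q[L]\to T/I$ with dense image. It suffices to show that it is bounded for $v_P$, as it then extends to an inverse of $T/I\to A_P$.

Let $a\in L$. By linear programming duality there are real $\nu_i\geq0$ with $\sum\nu_ia_i=a$ and $-\sum\nu_iv(\lambda_i)=h_P(a)$. Round the $\nu_i$ down and correct the bounded error using the vectors $\pm e_i$. We obtain $\nu\in\mathbb N^s$ with $\sum\nu_ia_i=a$ and $-\sum\nu_iv(\lambda_i)\geq h_P(a)-M$, where $M$ does not depend on $a$. The image of $x^a$ in $T/I$ is $\lambda^{-\nu}y^\nu$ up to a factor in $R^\times$, which proves boundedness.
\end{proof}

The next lemma is our formal tubular neighbourhood.

\begin{lem}
\label{tube}
The surjection $\h T=\varprojlim_l T/I^l\to A_P$ has a section which is a ring homomorphism.
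\end{lem}
\begin{proof}
In the Banach algebra $T/I^l$ every $y_i$ is invertible, since it is so modulo $I$. Define $\phi:K_q[L]\to T/I^l$ by $x_i\mapsto\lambda_i^{-1}y_i$ for $i\leq n$. For each $i\leq s$, the element $\gamma_i=y_i^{-1}\phi(\lambda_ix^{a_i})$ commutes with all the variables and is congruent to $1$ modulo $I$. It is therefore central and unipotent, hence power-bounded.

So $y_i\mapsto y_i\gamma_i$ defines a continuous homomorphism $T\to T/I^l$. On polynomials it factors through $\phi$, so it kills the $z_i$. The resulting sections $A_P\to T/I^l$ are compatible as $l$ varies.
\end{proof}

\begin{thm}
\label{regular}
The algebra $A_P$ is Auslander regular. Every non-zero finitely generated $A_P$-module $E$ satisfies $j(E)+d(E)=n$, where $d(E)$ is computed over $T$.
\end{thm}
\begin{proof}
Lemma \ref{embedding} and Proposition \ref{standard}.(ii) give
\begin{equation*}
\Ext^i_{A_P}(E,A_P)\cong\Ext_T^{i+s-n}(E,T).
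\end{equation*}
By Proposition \ref{polydisc}, $A_P$ is Auslander--Gorenstein and the formula holds.

As $I$ is generated by central elements, $\h T$ is flat over $T$ by the Artin--Rees lemma. For finitely generated right and left $A_P$-modules $E'$ and $E$, we get $\Tor^{\h T}_i(E',E)=\Tor^T_i(E',E)=0$ for $i>s$. By Lemma \ref{tube} and functoriality of $\Tor$ in the ring, $\Tor_i^{A_P}(E',E)$ is a retract of this group. Since $A_P$ is Noetherian, its global dimension is finite.
\end{proof}

In particular, $d(E)$ does not depend on the embedding.

\subsection{Localisation and base change}
The flatness argument below follows \cite[section 4]{DcapOne}.

\begin{lem}
\label{flat}
If $P'\subseteq P$ are rational polytopes, then $A_P\to A_{P'}$ is flat on both sides.
\end{lem}
\begin{proof}
By induction, $P'$ is obtained by imposing one more inequality. Lemma \ref{embedding} gives $A_{P'}=A_P\langle y\rangle/(z)$. Here $A_P\langle y\rangle$ consists of the series $\sum y^if_i$ with $f_i\to0$ in $A_P$, and $z$ is a central non-zero-divisor with constant term in $K^\times$.

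For finitely generated $E$, the module $A_P\langle y\rangle\otimes_{A_P}E$ consists of the series $\sum y^i\xi_i$ with $\xi_i\to0$ in $E$. This functor is exact, and $z$ acts injectively on its values. Hence $\Tor_1^{A_P}(A_{P'},E)=0$. The other side is symmetric.
\end{proof}

For a finitely generated $A_P$-module $E$, let $\Trop E=\{u\in P:E_u\neq0\}$.

\begin{lem}
\label{support}
The set $\Trop E$ is closed, and it is non-empty if $E\neq0$.
\end{lem}
\begin{proof}
Let $E$ be the cokernel of right multiplication by a matrix $\Phi$. If this map has dense image over $A_u$, there is a matrix $\Psi$ over $K_q[L]$ with $v_u(\Psi\Phi-1)>0$. The inequality persists on a neighbourhood $U$ of $u$ in $P$. So $\Psi\Phi$ is invertible over $A_{P'}$, and $E_{P'}=0$, for every point or rational polytope $P'\subseteq U$. Thus $\Trop E$ is closed. We also see that $E_u=0$ if and only if $\Phi$ has dense image over $A_u$.

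Cut $P$ by a hyperplane $u(e_i)=\gamma$, with $\gamma\in\Q\cdot v(K^\times)$, into non-empty pieces $P^+$ and $P^-$ meeting in $P^0$. By convexity, $\min(h_{P^+},h_{P^-})=h_P$ and $\max(h_{P^+},h_{P^-})=h_{P^0}$. Working monomial by monomial, we find that
\begin{equation*}
0\to A_P\to A_{P^+}\oplus A_{P^-}\to A_{P^0}\to0
\end{equation*}
is exact. As $A_{P^0}$ is flat, $E$ embeds in $E_{P^+}\oplus E_{P^-}$. If $E\neq0$, repeated cutting gives nested rational polytopes $P_i$ with $E_{P_i}\neq0$ whose diameters tend to zero. By the first paragraph, their common point lies in $\Trop E$.
\end{proof}

\begin{lem}
\label{basechange}
Let $K'/K$ be a complete extension and let $A'_P$ be the corresponding algebra over $K'$. Then $A_P\to A'_P$ is flat on both sides, and $A'_P\otimes_{A_P}E$ has the same dimension and the same tropical support as $E$.
\end{lem}
\begin{proof}
We have $A'_P\otimes_{A_P}E=K'\h\otimes_KE$, which is exact in $E$ because short exact sequences split as Banach spaces. By Lemma \ref{division}.(i), this module has a lattice with reduction $k'\otimes_k\ov E$, where $k'$ is the residue field of $K'$. So the dimension is unchanged. Finally, the quotient by the closure of the image of $\Phi$ over $A_u$ commutes with $K'\h\otimes_K-$, and this functor kills no non-zero Banach space of countable type.
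\end{proof}

We may therefore enlarge $K$ so that $v(K^\times)=\R$. Every point is then a rational polytope, and it can be moved to the origin by rescaling the $x_i$. For $P=\{0\}$ we always use the embedding with $s=2n$ and $\lambda_i=1$. Then $T^\circ\to A_0^\circ$ is surjective, and reductions of $A_0$-modules are modules over $k_{\ov q}[L]$.

\section{Bernstein's inequality}
\subsection{Deformations over Artinian rings}
Up to the end of subsection \ref{proofdef}, $k$ is any field, $\ov q$ is an alternating bicharacter with values in $k^\times$, and $X_0$ is a non-zero finitely generated $k_{\ov q}[L]$-module, of Gelfand--Kirillov dimension $d(X_0)$.

Each $\chi\in\R^n$ gives a valuation $w_\chi(\sum f_ax^a)=\min\{\chi(a):f_a\neq0\}$ on $k_{\ov q}[L]$. Giving weight $0$ to a finite set of generators of $X_0$ yields a filtration of $X_0$. The \textbf{Brookes--Groves set} is
\begin{equation*}
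\Delta(X_0)=\{\chi\in\R^n:\ \gr_\chi X_0\neq0\}.
\end{equation*}
It does not depend on the generators \cite{BG1}. If $\xi$ is the column of generators, then $\chi\notin\Delta(X_0)$ if and only if $\xi=\Theta\xi$ for a matrix $\Theta$ with $w_\chi(\Theta)>0$.

\begin{defn}
A \textbf{deformation} of $X_0$ consists of a commutative Artinian local ring $(S,\n)$ with residue field $k$, an alternating bicharacter $q$ with values in $S^\times$ lifting $\ov q$, and an $S$-flat $S_q[L]$-module $X$ with $X/\n X\cong X_0$.
\end{defn}

\begin{thm}
\label{deformation}
There exist $\chi\in\Delta(X_0)$ and an integer $r\geq1$ such that the subgroup $B=\ker\chi$ of $L$ has rank at least $n-d(X_0)$, and every deformation of $X_0$ satisfies
\begin{equation*}
q(b,b')^r=1\quad\text{for all }b,b'\in B.
\end{equation*}
\end{thm}

We begin by passing to a module of finite rank. For a subgroup $C\subseteq L$, abbreviate the corresponding twisted subalgebras to $k[C]$ and $S[C]$. Conjugation by $x^a$ is the automorphism $\sigma_a:x^c\mapsto q(a,c)x^c$.

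Among the subgroups generated by subsets of $\{e_1,\dots,e_n\}$, choose $C$ maximal such that $X_0$ is not torsion over the Ore domain $k[C]$. Then $X_0$ contains a copy of $k[C]$, so $\rk C\leq d(X_0)$. Let $D$ be the skew field of fractions of $k[C]$.

The space $D\otimes_{k[C]}X_0$ is non-zero, and we claim that it is finite-dimensional. If $e_i\notin C$, every $\xi\in X_0$ is killed by a non-zero element of $k[C+\Z e_i]$, so the elements $x_i^m\xi$, $m\in\Z$, span a finite-dimensional space. Starting with generators of $X_0$ and applying this for each such $i$ in turn proves the claim.

Fix an injective homomorphism $\eta:C\to\R$. Given a deformation, let $\Lambda$ be the \textbf{Novikov ring} of formal sums $f=\sum_{c\in C}f_cx^c$, with $f_c\in S$, which have only finitely many non-zero terms with $\eta(c)$ below any given bound. Put
\begin{equation*}
w(f)=\min\{\eta(c):f_c\neq0\},
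\end{equation*}
so that $w(fg)\geq w(f)+w(g)$. The $\sigma_a$ extend to $\Lambda$ and preserve $w$. Write $\Lambda_0$ for this ring when $S=k$. It is a skew field containing $D$, and it is complete for the valuation $w$. A composition series of $S$ induces a filtration of $\Lambda$ by two-sided ideals with all quotients isomorphic to $\Lambda_0$. In particular, $\Lambda$ is an Artinian local ring with $\Lambda/\n\Lambda=\Lambda_0$.

\begin{lem}
\label{free}
The module $V=\Lambda\otimes_{S[C]}X$ is free of finite positive rank over $\Lambda$.
\end{lem}
\begin{proof}
The space $V_0=V/\n V=\Lambda_0\otimes_{k[C]}X_0$ has finite dimension $h>0$, so there is a surjection $\Lambda^h\to V$. Since $X$ is flat over $S$ and $\Lambda_0$ is flat over $k[C]$,
\begin{equation*}
\Tor_1^{S[C]}(\Lambda_0,X)=\Tor_1^{k[C]}(\Lambda_0,X_0)=0.
\end{equation*}
So the filtration of $\Lambda$ induces a filtration of $V$ with all quotients isomorphic to $V_0$. Hence $V$ and $\Lambda^h$ have the same length.
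\end{proof}

The rule $x^a(f\otimes\xi)=\sigma_a(f)\otimes x^a\xi$ makes $V$ an $S_q[L]$-module on which $x^a$ acts by a $\sigma_a$-semilinear bijection.

\subsection{Slopes}
In this subsection, $V$ is any finite free $\Lambda$-module, $V_0=V/\n V$, and $y$ is a $\sigma$-semilinear bijection of $V$, where $\sigma$ is one of the $\sigma_a$. We extend $w$ to $V$ and $V_0$ as the minimum over the coordinates in a basis. A change of basis alters $w$ by a bounded amount, and so does a semilinear bijection. What follows adapts the slope theory of difference modules \cite[chapter 14]{Kedlaya}.

\begin{defn}
We call $y$ \textbf{isoclinic of slope $\mu$} on $V_0$ if there is a constant $M$ with
\begin{equation*}
w(y^m\xi)\geq w(\xi)+m\mu-M\quad\text{for all }m\in\Z,\ \xi\in V_0.
\end{equation*}
\end{defn}

As $m$ may be negative, we then also have $w(y^m\xi)\leq w(\xi)+m\mu+M$, so the slope is unique if $V_0\neq0$. The property passes to stable subspaces and to quotients. It also passes to extensions of two spaces of the same slope: if $y$ is block triangular with diagonal blocks $y'$, $y''$ and off-diagonal block $\beta$, the off-diagonal block of $y^m$ for $m>0$ is $\sum_i(y')^i\beta(y'')^{m-1-i}$, and similarly for $y^{-1}$.

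\begin{lem}
\label{newton}
Let $f=\sum_{i=0}^hf_iy^i$ be a monic irreducible element of the skew polynomial ring $\Lambda_0[y;\sigma]$ with $f_0\neq0$, and let $\mu=w(f_0)/h$. Then $w(f_i)+i\mu\geq h\mu$ for all $i$, and $y$ is isoclinic of slope $\mu$ on $\Lambda_0[y;\sigma]/\Lambda_0[y;\sigma]f$.
\end{lem}
\begin{proof}
If the inequality fails, the Newton polygon of $f$ has a vertex at some $i_0$ with $0<i_0<h$. Choose $\nu\in\R$ such that $w(f_i)+i\nu$ is minimal only at $i_0$. Let $\mathcal T$ be the completion of $\Lambda_0[y;\sigma]$ for the valuation $\sum g_iy^i\mapsto\min_i(w(g_i)+i\nu)$. The map
\begin{equation*}
\mathcal T\oplus\bigoplus_{i<i_0}\Lambda_0y^i\to\mathcal T,\qquad(g,\rho)\mapsto gf+\rho
\end{equation*}
is bijective. Indeed, with $f_{i_0}y^{i_0}$ in place of $f$ it is an isometric bijection for a suitable norm on the source, and the other terms of $f$ perturb it by an operator of norm less than $1$. So $\mathcal T/\mathcal Tf$ is an $i_0$-dimensional quotient of a simple module of dimension $h$, which is absurd.

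On the quotient by $f$, put $w'(\sum_{i<h}g_iy^i)=\min_i(w(g_i)+i\mu)$. The relations
\begin{equation*}
y\cdot y^{h-1}=-\sum_{i<h}f_iy^i,\qquad y^{-1}\cdot1=-\sum_{i\geq1}\sigma^{-1}(f_0^{-1}f_i)y^{i-1}
\end{equation*}
give $w'(y^{\pm1}\xi)\geq w'(\xi)\pm\mu$ for all $\xi$.
\end{proof}

So $y$ is isoclinic on each composition factor of the $\Lambda_0[y;\sigma]$-module $V_0$. The numbers which occur are the \textbf{slopes} of $y$. They lie in $\Q\cdot\eta(C)$, and if there is only one, then $y$ is isoclinic on $V_0$.

For $\nu\in\R$, let $V^{>\nu}$ be the set of $\xi\in V$ such that $w(y^m\xi)-m\nu$ is bounded below for $m\geq0$. Define $V^{<\nu}$ by the same condition for $m\leq0$. These are $\Lambda$-submodules. They are stable under every semilinear bijection which commutes with $y$ up to a factor in $S^\times$.

\begin{lem}
\label{splitting}
If $\nu$ is not a slope, then $V=V^{>\nu}\oplus V^{<\nu}$. The summands are free, with reductions $V_0^{>\nu}$ and $V_0^{<\nu}$. The slopes on the first are greater than $\nu$, and those on the second are less than $\nu$.
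\end{lem}
\begin{proof}
We use Perron's method from the theory of exponential dichotomies. Let $\ell(V)$ be the group of sequences $(\xi_m)_{m\in\Z}$ in $V$ with $\inf_m(w(\xi_m)-m\nu)>-\infty$, and define $(\theta\xi)_m=y\xi_{m-1}$. We claim that $1-\theta$ is bijective on $\ell(V)$.

Suppose first that $S=k$ and that $y$ is isoclinic of slope $\mu\neq\nu$. For every $i\in\Z$, the operator $\theta^i$ raises the infimum by at least $i(\mu-\nu)-M$. So one of the series $\sum_{i\geq0}\theta^i$ and $-\sum_{i\geq1}\theta^{-i}$ converges to an inverse. In general, composition series of $S$ and of $V_0$ give a finite $y$-stable filtration of $V$ with isoclinic quotients. Elements of these quotients can be lifted with a bounded loss in $w$, so $\ell$ is exact on the filtration. The claim follows from the five lemma.

Given $\xi\in V$, take the element of $\ell(V)$ with $\xi_0-y\xi_{-1}=\xi$ and $\xi_m=y\xi_{m-1}$ for $m\neq0$. Then $\xi_0\in V^{>\nu}$ and $y\xi_{-1}\in V^{<\nu}$. If $\xi$ lies in both submodules, then $(y^m\xi)_m$ lies in the kernel of $1-\theta$, so $\xi=0$. This proves the decomposition.

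The summands are free because $\Lambda$ is local. They map into the corresponding summands of $V_0$, and hence onto them. Finally, the growth condition defining $V_0^{>\nu}$ passes to subquotients and cannot hold for a non-zero vector in an isoclinic space of slope less than $\nu$. The same applies to $V_0^{<\nu}$ and slopes greater than $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{deformation}}
\label{proofdef}
Let $\O_0$ be the valuation ring of $\Lambda_0$ and let $\O$ be its preimage in $\Lambda$. The following is proved in the appendix.

\begin{prop}
\label{determinant}
For every $r\geq1$ there is a homomorphism $\delta:\GL_r(\O)\to S^\times$ such that $\delta(\alpha\cdot1)=\alpha^r$ for $\alpha\in S^\times$ and $\delta\circ\sigma_a=\delta$ for $a\in L$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{deformation}]
Let $V$ be as in Lemma \ref{free}. Apply Lemma \ref{splitting} to $y=x_1,\dots,x_n$ in turn, each time keeping only the summand belonging to the largest slope. We obtain a non-zero free summand $V'$ of $V$ such that $V'$ and its complement are stable under all $x^a$. Its reduction $V_0'$ results from the same procedure applied to $V_0$, so it does not depend on the deformation. Let $r$ be the dimension of $V'_0$.

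Each $x_i$ is isoclinic on $V_0'$. Define $\chi\in\R^n$ by letting $\chi(e_i)$ be its slope. Then there is a constant $M$ with
\begin{equation}
\label{growth}
w(x^a\xi)\geq w(\xi)+\chi(a)-M\quad\text{for all }a\in L,\ \xi\in V_0'.
\end{equation}
As $\chi(L)\subseteq\Q\cdot\eta(C)$, the group $B=\ker\chi$ has rank at least $n-\rk C\geq n-d(X_0)$.

If $\chi\notin\Delta(X_0)$, the column of generators of $X_0$ satisfies $\xi=\Theta^m\xi$ for all $m\geq 0$, with $w_\chi(\Theta)>0$. By \eqref{growth}, the generators then map to zero under the equivariant map $X_0\to V_0\to V_0'$. This is impossible, since the image of $X_0$ spans $V_0'$. So $\chi\in\Delta(X_0)$.

Next we find a $B$-stable lattice in $V_0'$. Let $b\in B$. By \eqref{growth}, $y=x^b$ is isoclinic of slope $0$. The annihilator in $\Lambda_0[y;\sigma_b]$ of a non-zero $\xi\in V_0'$ is generated by a monic polynomial $f$, whose constant term is non-zero because $y$ is injective. Write $f$ as a product of monic irreducible polynomials. Each factor defines a subquotient of $V_0'$, so by Lemma \ref{newton} it has coefficients in $\O_0$ and constant term in $\O_0^\times$. The same then holds for $f$. Hence $\sum_{m\in\Z}\O_0y^m\xi$ is finitely generated over $\O_0$.

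Start with a basis of $V_0'$ and apply this to the members of a basis of $B$, one after the other. We obtain a finitely generated $\O_0$-submodule which spans $V_0'$ and is stable under $x^b$ for all $b\in B$. It is free of rank $r$, being finitely generated and torsion-free over a valuation ring.

Lift a basis of this submodule to a basis $\xi_1,\dots,\xi_r$ of $V'$, and write $x^b\xi_i=\sum_j(Y_b)_{ij}\xi_j$. The matrix $Y_b$ reduces to an element of $\GL_r(\O_0)$, so it lies in $\GL_r(\O)$. The relation $x^bx^{b'}=q(b,b')x^{b'}x^b$ becomes
\begin{equation*}
\sigma_b(Y_{b'})\,Y_b=q(b,b')\,\sigma_{b'}(Y_b)\,Y_{b'}.
\end{equation*}
Applying $\delta$ gives $q(b,b')^r=1$.
\end{proof}

\subsection{Proof of Theorem \ref{MainThm}}
We return to the field $K$ and to $q:L\times L\to R^\times$.

\begin{prop}
\label{atzero}
Let $E$ be a non-zero finitely generated $A_0$-module, and let $\ov E$ be the reduction of a lattice. There exist $\chi\in\Delta(\ov E)$ and $r\geq1$ such that $B=\ker\chi$ has rank at least $n-d(E)$ and $q(B,B)^r=1$.
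\end{prop}
\begin{proof}
Write the lattice as $E^\circ=F^\circ/N^\circ$ with $F=T^t$, and take $g_i$ and $\Sigma$ as in Lemma \ref{division}. Let $k_0\subseteq k$ be the subfield generated by the $\ov q_{ij}$ and the coefficients of the $\ov g_i$. Let $X_0$ be the quotient of $(k_0)_{\ov Q}[y]^t$ by the submodule generated by the $\ov g_i$. Then $k\otimes_{k_0}X_0=\ov E$. So $X_0$ is a module over $(k_0)_{\ov q}[L]$ with basis $\Sigma$, and $d(X_0)=d(E)$, $\Delta(X_0)=\Delta(\ov E)$. Let $\chi$ and $r$ be given by Theorem \ref{deformation} for $X_0$.

Fix a non-zero $\lambda\in\m$. The $g_i$ are polynomials modulo $\lambda$. Take the subring of $R/\lambda$ generated by their coefficients and the $q_{ij}$, and let $S\subseteq R/\lambda$ be its localisation at its intersection with $\m/\lambda$. This is a Noetherian local ring whose maximal ideal consists of nilpotent elements. So $S$ is Artinian, and its residue field is $k_0$.

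Let $X$ be the quotient of $S_Q[y]^t$ by the submodule generated by the $g_i$. It reduces to $X_0$, so it is spanned over $S$ by $\Sigma$. The image of $\Sigma$ in $E^\circ/\lambda$ is a basis over $R/\lambda$ by Lemma \ref{division}. Hence $X$ is free over $S$ and embeds in $E^\circ/\lambda$. In particular it is killed by the $y_{n+i}y_i-1$, so it is an $S_q[L]$-module and a deformation of $X_0$.

We conclude that $q(b,b')^r\equiv1$ modulo $\lambda$ for all $b,b'\in B$. Neither $B$ nor $r$ depends on $\lambda$, so $q(b,b')^r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm} and Corollary \ref{IntroBernstein}]
Auslander regularity is Theorem \ref{regular}. Write $\iota=\iota(q)$.

Let $E$ be a non-zero finitely generated $A_P$-module. To show that $d(E)\geq n-\iota$, we may assume that $v(K^\times)=\R$ by Lemma \ref{basechange}, and then that $0\in\Trop E$ by Lemma \ref{support}. By Lemma \ref{flat}, the groups $\Ext^i(E,A_P)$ commute with localisation, so $j(E_0)\geq j(E)$ and $d(E_0)\leq d(E)$. Take $B$ and $r$ from Proposition \ref{atzero} for $E_0$. Then $q$ is trivial on $rB$, so $\iota\geq n-d(E_0)\geq n-d(E)$.

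Let $d_0$ be the least dimension of a non-zero finitely generated left $A_P$-module. We prove that
\begin{equation}
\label{chain}
\iota\leq\Kdim A_P\leq n-d_0\leq\gldim A_P\leq\iota.
\end{equation}

For the last inequality, let $g=\gldim A_P$. As $g$ is finite, there is a finitely generated $E$ with $\Ext^g(E,A_P)\neq0$. This right module has grade at least $g$, so its dimension is at most $n-g$. The bound just proved, for right modules, gives $g\leq\iota$.

The third inequality holds because a module of dimension $d_0$ has grade $n-d_0$.

In a chain of submodules of a non-zero module $E$, at most $e(E)$ successive quotients have dimension $d(E)$. So modules of dimension $d_0$ have finite length, and induction gives $\Kdim E\leq d(E)-d_0$. Taking $E=A_P$ proves the second inequality.

For the first, let $u$ be a vertex of $P$, so that $u(L)\subseteq\Q\cdot v(K^\times)$. Let $B$ have rank $\iota$ with $q(B,B)=1$. Passing to a multiple of $B$, we may assume that $u(B)\subseteq v(K^\times)$. For a basis $(b_i)$ of $B$, choose scalar multiples $t_i$ of the $x^{b_i}$ with $v_u(t_i)=0$. The closed span of the $x^b$, $b\in B$, in $A_u$ is the commutative algebra $Z=K\langle t_1^{\pm1},\dots,t_\iota^{\pm1}\rangle$. It is a direct summand of the right $Z$-module $A_u$, so $A_u\mathfrak a\cap Z=Z\mathfrak a$ for every ideal $\mathfrak a\subseteq K[t]$.

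Let $\mathfrak p=(t_1-1,\dots,t_\iota-1)$. Taylor expansion maps $Z$ to the completion of $K[t]_{\mathfrak p}$, which is faithfully flat over $K[t]_{\mathfrak p}$. So $Z\mathfrak a\cap K[t]=\mathfrak a$ whenever $\mathfrak a$ is contracted from $K[t]_{\mathfrak p}$. Thus $\mathfrak a\mapsto A_P\mathfrak a$ embeds the poset of ideals of $K[t]_{\mathfrak p}$ in the poset of left ideals of $A_P$, and $\Kdim A_P\geq\iota$.

All the terms of \eqref{chain} are therefore equal, which proves both statements.
\end{proof}

\section{Applications to tropical supports}
\subsection{The local cone}
Write $\ov A=k_{\ov q}[L]$, and put $\Delta(0)=\emptyset$. We use the following theorem of Brookes--Groves and Wadsley.

\begin{thm}[{\cite{BG1}, \cite{Wadsley}}]
\label{BGW}
If $X$ is a non-zero finitely generated $\ov A$-module, then $\Delta(X)$ is a finite union of closed rational polyhedral cones, and its dimension is $d(X)$.
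\end{thm}

A choice of $\chi\in\R^n$ and of real weights for the basis vectors extends $w_\chi$ to a valuation on a free module $\ov A{}^t$. Call elements $g_1,\dots,g_l$ of a submodule $Y\subseteq\ov A{}^t$ a \textbf{universal basis} if, for every such choice, every $f\in Y$ can be written as $\sum h_ig_i$ with $w_\chi(h_i)+w_\chi(g_i)\geq w_\chi(f)$ for all $i$.

\begin{lem}
\label{universal}
Every submodule $Y\subseteq\ov A{}^t$ has a finite universal basis.
\end{lem}
\begin{proof}
Adjoin a central variable $y_0$ to $\ov T$, and extend the surjection $\ov T\to\ov A$ by $y_0\mapsto1$. The homogeneous elements of $\ov T[y_0]^t$ which map into $Y$ span a graded submodule. It has a finite homogeneous subset which is a Gr\"obner basis for all term orders. Indeed, the space of term orders is compact, and a Gr\"obner basis for one order remains one for every order which selects the same leading monomials (compare \cite{Sikora}). We claim that the non-zero images of its members form a universal basis.

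Give each monomial the weight of its image. Choose a term order which first compares degrees and then regards monomials of smaller weight as larger. Any $f\in Y$ has a homogeneous lift with the same minimal weight. The division algorithm expresses this lift in the required way, and weights do not decrease on mapping back to $\ov A{}^t$.
\end{proof}

\begin{prop}
\label{localcone}
Suppose that $v(K^\times)=\R$ and $0\in P$. Let $E=A_P^t/N$, and let $X$ be the reduction of the image of $(A_0^\circ)^t$ in $E_0$. Then $\Trop E$ and $\Delta(X)\cap P$ agree in a neighbourhood of $0$.
\end{prop}
\begin{proof}
We have $X=\ov A{}^t/\ov{N_0}$. Choose a universal basis $\ov g_1,\dots,\ov g_l$ of $\ov{N_0}$. As $N$ is dense in $N_0$, we can lift it to elements $g_i\in N$ with $v_0(g_i)=0$. They generate $N_0^\circ$ by Nakayama's lemma. By Lemma \ref{support}, applied to $N/\sum A_Pg_i$, they generate $N_u$ for all $u\in P$ near $0$.

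Let $Z\subseteq A_P^l$ be the module of relations among the $g_i$. By flatness, $Z_0$ is the module of relations over $A_0$. Since $(A_0^\circ)^l\to N_0^\circ$ is surjective, $\ov{Z_0}$ is the module of relations among the $\ov g_i$. Choose a universal basis of $\ov{Z_0}$ and lift it, again by density, to $p_1,\dots,p_m\in Z$. For $u\in P$ we obtain complexes
\begin{equation*}
A_u^m\xrightarrow{p}A_u^l\xrightarrow{g}A_u^t\qquad\text{and}\qquad\ov A{}^m\xrightarrow{\ov p}\ov A{}^l\xrightarrow{\ov g}\ov A{}^t.
\end{equation*}
Filter them by $v_u$ and $w_u$ respectively. In both, give the basis vectors the weights $0$ on the right, $w_u(\ov g_i)$ in the middle and $w_u(\ov p_j)$ on the left. By the choice of universal bases, $\ov p$ and $\ov g$ are strict. So the associated graded of the second complex is exact in the middle and has cokernel $\gr_uX$.

We have $\gr A_u=\gr K\otimes_k\ov A$. As $u\to0$ in $P$, all the weights tend to $0$, and so do the valuations of the finitely many terms of the $g_i$ and $p_j$ with unit coefficients. The valuations of the remaining terms stay above a positive constant. So for $u$ near $0$ the first complex is filtered, and its associated graded is obtained from that of the second by applying $\gr K\otimes_k-$. In particular, it is exact in the middle.

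Let $f\in N_u$ be non-zero. Among its preimages in $A_u^l$ there is one, $h$, of maximal valuation: after rescaling, the unit ball of $A_u^l$ is a quotient of a finite free $T^\circ$-module, and distances to submodules are attained by Lemma \ref{division}.(i). If $v_u(h)<v_u(f)$, the symbol of $h$ is killed by $\gr g$. It is then the symbol of an element of the image of $p$, contrary to maximality. So the symbol of $f$ lies in the image of $\gr g$. This proves that
\begin{equation*}
\gr A_u^t/\gr N_u\cong\gr K\otimes_k\gr_uX.
\end{equation*}
The left-hand side vanishes if and only if $N_u=A_u^t$, that is, if and only if $E_u=0$.
\end{proof}

\subsection{Finitely generated modules}
\begin{thm}
\label{tropical}
Let $E$ be a finitely generated $A_P$-module. Then $\Trop E$ is a finite union of polytopes with rational slopes. If $u\in\Trop E$ lies in the interior of $P$ in $\R^n$, the following hold.
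\begin{enumerate}[(i)]
\item The local dimension of $\Trop E$ at $u$ is $n-i$, where $i$ is least such that $u\in\Trop\Ext^i_{A_P}(E,A_P)$. It is at most $d(E)$, with equality if $E$ is pure.
\item If $\Trop E$ agrees near $u$ with an affine subspace $u+W$, then the values of $q$ on $W^\perp\cap L$ are roots of unity.
\end{enumerate}
\end{thm}
\begin{proof}
If $E$ is pure of grade $j$, it embeds in $\Ext^j(\Ext^j(E,A_P),A_P)$ by Proposition \ref{standard}.(i). This is all we use about purity, and it is preserved by flat base change. So by Lemma \ref{basechange} we may assume that $v(K^\times)=\R$.

By Proposition \ref{localcone} and Theorem \ref{BGW}, each point of $P$ is the centre of a closed box which meets $\Trop E$ in a finite union of polytopes with rational slopes. The first assertion follows by compactness.

Now move $u$ to the origin. Near it, $\Trop E$ equals $\Delta(X)$ for a reduction $X$ of $E_0$. So the local dimension is $d(X)=n-j(E_0)$. By flatness, $j(E_0)$ is the integer $i$ in (i), and $i\geq j(E)$. If $E$ is pure of grade $j$ and $i>j$, then $\Ext^j(E_0,A_0)=0$, and the embedding above gives the contradiction $E_0=0$.

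In (ii) we have $\Delta(X)=W$. Proposition \ref{atzero} gives $\chi\in W$ such that $q^r$ is trivial on $\ker\chi$, and $\ker\chi$ contains $W^\perp\cap L$.
\end{proof}

\subsection{Coadmissible modules}
\label{coadsection}
Exhaust $\Omega$ by rational polytopes $P_1\subseteq P_2\subseteq\cdots$, each in the interior of the next. The maps $A_{P_{l+1}}\to A_{P_l}$ have dense image and are flat by Lemma \ref{flat}. So $A_\Omega=\varprojlim A_{P_l}$ is a two-sided Fr\'echet--Stein algebra. A coadmissible module $E$ is the inverse limit of the finitely generated modules $E_{P_l}=A_{P_l}\otimes_{A_\Omega}E$. By \cite[Lemma 8.4]{ST}, each $\Ext^i_{A_\Omega}(E,A_\Omega)$ is coadmissible, and
\begin{equation}
\label{extlimit}
\Ext^i_{A_\Omega}(E,A_\Omega)\otimes_{A_\Omega}A_{P_l}\cong\Ext^i_{A_{P_l}}(E_{P_l},A_{P_l}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{IntroTrop}]
Part (i) follows from \eqref{extlimit} and Theorem \ref{MainThm}. We have $\Trop E\cap P_l=\Trop E_{P_l}$, so Theorem \ref{tropical} gives (iii) and the polyhedrality in (ii).

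Let $j=j(E)$. By \eqref{extlimit} and Theorem \ref{tropical}.(i), all local dimensions of $\Trop E$ are at most $n-j$, with equality at each point of the tropical support of $\Ext^j_{A_\Omega}(E,A_\Omega)$. This support is non-empty by Lemma \ref{support}.
\end{proof}

\appendix
\section{A determinant for Novikov rings}
We prove Proposition \ref{determinant}, in the notation of section 4. One would like to define $\delta$ as the exponential of the constant term of the logarithm, as for Deninger's $p$-adic Fuglede--Kadison determinant \cite{Deninger}. This makes no sense over a general $S$. We use instead an Euler product of the kind found in Amitsur \cite{Amitsur} and Kassel--Reutenauer \cite{KR}.

The ring $\O$ is local. Its maximal ideal $\M$ consists of the series $f$ with $f_c\in\n$ whenever $\eta(c)\leq0$, and $\O^\times=S^\times(1+\M)$.

\subsection{The Euler product}
Call a non-empty word $\mathbf c=(c_1,\dots,c_l)$ in elements of $C$ \textbf{closed} if $\sum c_i=0$, and \textbf{primitive} if it is not a proper power of another word. As $C$ is torsion-free, every closed word is a power of a unique primitive closed word. For a closed word $\mathbf c$ and $f=\sum f_cx^c$, the product
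\begin{equation*}
f_{\mathbf c}=(f_{c_1}x^{c_1})\cdots(f_{c_l}x^{c_l})
\end{equation*}
is a scalar. Conjugating by $x^{c_1}$ shows that it is unchanged by rotation of the word. For $f\in\M$ we define
\begin{equation*}
\delta(1-f)=\prod_{\mathbf c}(1-f_{\mathbf c}),
\end{equation*}
where $\mathbf c$ runs over the primitive closed words up to rotation.

The product is finite. Indeed, suppose that $\n^e=0$ and $w(f)\geq-M$ with $M\geq0$. If $f_{\mathbf c}\neq0$, then fewer than $e$ letters of $\mathbf c$ have $\eta(c_i)\leq0$. So the positive numbers $\eta(c_i)$ add up to at most $eM$, which leaves finitely many words in the support of $f$. We also see that $\delta(1-f)$ depends only on the terms of $f$ with $\eta(c)\leq eM$. Every closed word has a letter with $\eta(c_i)\leq0$, so all the factors lie in $1+\n$.

\begin{lem}
\label{multiplicative}
The map $\delta:1+\M\to S^\times$ is a homomorphism.
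\end{lem}
\begin{proof}
Let $f,g\in\M$ and $h=f+g-fg$, so that $1-h=(1-f)(1-g)$. Deleting the terms of $f$ and $g$ with $\eta(c)$ sufficiently large changes none of the three values of $\delta$. So we may assume that $f$ and $g$ have finite support.

Let $Z=\Z[\mathsf q_{ij}^{\pm1}:i<j]$, with its universal alternating bicharacter $\mathsf q$. Take variables $s_c$ and $t_c$ of weight $c$, indexed by the supports of $f$ and $g$. Let $U\subseteq Z[[s,t]]$ be the ring of power series in which every monomial has weight $0$. In $Z_{\mathsf q}[C][[s,t]]$ put
\begin{equation*}
F=\sum s_cx^c,\qquad G=\sum t_cx^c,\qquad H=F+G-FG.
\end{equation*}
In each of these, the coefficient of $x^c$ is a polynomial of weight $c$ without constant term. So the Euler products for $1-F$, $1-G$ and $1-H$ converge in $U$ for the $(s,t)$-adic topology.

Extend coefficients from $Z$ to $Z\otimes\Q$, and let $\tau$ denote the coefficient of $x^0$. Then $\tau(F^l)$ is the sum of the $F_{\mathbf c}$ over all closed words of length $l$. A primitive word has as many distinct rotations as it has letters, so
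\begin{equation*}
\tau(\log(1-F))=-\sum_{l\geq1}\frac{\tau(F^l)}l=-\sum_{\mathbf c}\sum_{i\geq1}\frac{F_{\mathbf c}^i}i=\log\delta(1-F),
\end{equation*}
where $\mathbf c$ runs over the primitive closed words up to rotation. The same holds for $G$ and $H$. Since $\tau$ kills commutators, the Baker--Campbell--Hausdorff formula gives $\tau(\log(1-H))=\tau(\log(1-F))+\tau(\log(1-G))$. As $Z$ is torsion-free,
\begin{equation*}
\delta(1-H)=\delta(1-F)\,\delta(1-G)\quad\text{in }U.
\end{equation*}

By the count made before the lemma, the substitution $\mathsf q_{ij}\mapsto q_{ij}$, $s_c\mapsto f_c$, $t_c\mapsto g_c$ kills all monomials of weight $0$ and sufficiently large degree. It therefore defines a continuous ring homomorphism from $U$ to the discrete ring $S$. Applying it to the last identity proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{determinant}}
If $f\in\n$ is a constant, only the one-letter word $(0)$ contributes, and $\delta(1-f)=1-f$. Since $S^\times$ is central and $S^\times\cap(1+\M)=1+\n$, Lemma \ref{multiplicative} shows that $\delta$ extends to a homomorphism $\O^\times\to S^\times$ which is the identity on $S^\times$. The automorphism $\sigma_a$ multiplies $f_{\mathbf c}$ by $q(a,\sum c_i)=1$, so $\delta\circ\sigma_a=\delta$.

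For general $r$, compose with the Dieudonn\'e determinant
\begin{equation*}
\GL_r(\O)\to\O^\times/[\O^\times,\O^\times]
\end{equation*}
of the local ring $\O$ \cite[section 2.2]{Rosenberg}. This is the unique homomorphism which kills elementary matrices and sends a diagonal matrix to the product of its entries. It therefore commutes with $\sigma_a$ and sends $\alpha\cdot1$ to $\alpha^r$. \qed

\end{document}
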